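\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{question}{\bf Question}
\newcommand{\PP}{\mathcal{P}}

\title{Real Zeros along Transversals of the\\ Stirling and Eulerian Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yu (2009) proved the conjecture of Su and Wang that $\binom{n+ja}{k+jb}$ is a P\'olya frequency sequence in $j$ when $b>a>0$, and asked whether this persists for the Stirling numbers, the Eulerian numbers and their $q$-analogues. We show that it does for the Stirling numbers of both kinds and for the Eulerian numbers. For seven $q$-analogues we find exactly the values of $q$ for which the property holds whenever $b>a\geq 0$. For an eighth we show that it holds for $q\geq 1$ and fails for all $q<1$ close to $1$. The positive results follow from one theorem on weighted lattice paths, proved by carrying interlacing relations along a periodic staircase.
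\end{abstract}

\section{Introduction}
A finite nonnegative sequence $u_0,\ldots,u_l$, extended by zeros, is a {\it P\'olya frequency sequence}, or PF sequence, if the matrix $(u_{j-i})$ has no negative minor. By a theorem of Aissen, Schoenberg and Whitney \cite{ASW}, this happens exactly when $\sum_j u_jz^j$ has only real zeros or vanishes identically. Such a sequence is log-concave and unimodal.

By a {\it triangle} we mean an array $T(n,k)$ that vanishes unless $0\leq k\leq n$. For integers $b>0$ and $a<b$, a {\it transversal} of $T$ in the direction $(a,b)$ is a sequence $T(n+ja,k+jb),\ j\in\mathbf Z$. It has finitely many nonzero terms, and if it is indexed so that $0\leq k<b$, they all have $j\geq 0$. The rows are the transversals in the direction $(0,1)$. Su and Wang \cite{SW} conjectured, and Yu \cite{Y} proved, that the transversals of Pascal's triangle with $b>a>0$ are PF sequences. Yu obtained the same result for the Delannoy numbers and raised the following question.

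\begin{question}[\cite{Y}, Section 2]
\label{ques}
Is this also true of the Stirling numbers of the two kinds, the Eulerian numbers, and their $q$-analogues?
\end{question}

Much is known about rows. See Harper \cite{H} for the Stirling numbers, Wang and Yeh \cite{WY} for recurrences with affine coefficients, Shankar \cite{Sh} for powers of such coefficients, and Savage and Visontai \cite{SV} for $q$-Eulerian numbers. In other directions, Su, Wang and Yeh \cite{SWY} obtained log-concavity results that apply to $q$-binomial coefficients and $q$-Stirling numbers, and Belbachir and Tebtoub \cite{BT1,BT2} treated the Stirling numbers of the second kind in the directions $(-1,1)$ and $(-2,1)$. We know of no earlier answer to Question \ref{ques}. Yu's proof needs a planar network that is invariant under a translation, and the usual networks for these triangles are not.

For $q>0$ put $[x]=[x]_q=(q^x-1)/(q-1)$, with $[x]_1=x$. Define four triangles, each equal to $1$ at $(0,0)$, by
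\begin{align*}
B_q(n,k)&=B_q(n-1,k-1)+q^kB_q(n-1,k),\\
S_q(n,k)&=S_q(n-1,k-1)+[k]\,S_q(n-1,k),\\
c_q(n,k)&=c_q(n-1,k-1)+[n-1]\,c_q(n-1,k),\\
A_q(n,k)&=[n-k+1]\,A_q(n-1,k-1)+[k]\,A_q(n-1,k).
\end{align*}
These are the Gaussian binomial coefficients, the $q$-Stirling numbers of the second and first kinds \cite{G}, and the $q$-Eulerian numbers. We omit the subscript when $q=1$. A second normalization is $\widehat T_q(n,k)=q^{\binom k2}T_q(n,k)$. For instance, $\widehat A_q(n,k)$ counts the permutations of $n$ letters with $k-1$ descents by major index \cite{C}.

\begin{theorem}
\label{main}
Let $n,\ k,\ a,\ b$ be integers with $n\geq k\geq 0$, $k<b$ and $a<b$. Then
$$S(n+ja,k+jb)\quad\text{and}\quad A(n+ja,k+jb),\qquad j=0,1,\ldots,$$
are PF sequences. If $a\geq 0$, then so is $c(n+ja,k+jb)$.
\end{theorem}

The condition $a\geq0$ cannot be dropped for the first kind, since $c(6,1)+c(5,2)z+c(4,3)z^2=120+50z+6z^2$ has no real zero.

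Say that a triangle has {\it property} (P) if all its transversals with $b>a\geq 0$ are PF sequences.

\begin{theorem}
\label{qthm}
Let $q>0$.
\begin{enumerate}
\item[(i)] Each of $B_q,\ S_q,\ A_q$ has property {\rm (P)} if and only if $q\geq 1$.
\item[(ii)] Each of $\widehat B_q,\ \widehat S_q,\ \widehat c_q,\ \widehat A_q$ has property {\rm (P)} if and only if $q\leq 1$.
\item[(iii)] The triangle $c_q$ has property {\rm (P)} if $q\geq 1$. There is $q_0<1$ such that it does not have property {\rm (P)} for any $q\in(q_0,1)$.
\end{enumerate}
\end{theorem}

We leave open whether $c_q$ has property (P) for some $q\leq q_0$.

The positive assertions are cases of a general result. Put $e_1=(1,0)$ and $e_2=(0,1)$. For $v=(k,m)$ in the quadrant $\mathbf Z_{\geq0}^2$, give the step $v\to v+e_1$ a weight $\alpha(v)>0$ and the step $v\to v+e_2$ a weight $\beta(v)>0$. The weight of a path is the product of the weights of its steps. Let $W(v)$ be the total weight of the paths from $(0,0)$ to $v$, with $W(v)=0$ outside the quadrant.

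Fix a direction $(a,b)$ and put $d=b-a\geq1$. Suppose that each of $\alpha$ and $\beta$ is a positive constant times a finite product of factors of two types:
\begin{itemize}
\item an {\it exponential} $\xi^k\eta^m$ with $\xi,\eta>0$, whose {\it rate} is $\xi^b\eta^{-d}$;
\item a {\it bracket} $[\ell_0+\ell_1k+\ell_2m]_q$ with $q\geq1$, $\ell_0>0$ and $\ell_1,\ell_2\geq0$, whose {\it slope} is $p=b\ell_1-d\ell_2$ and whose {\it rate} is $q^p$.
\end{itemize}
Different brackets may have different values of $q$. Let $\lambda$ and $\mu$ be the products of the rates in $\alpha$ and in $\beta$ respectively, and put $R=\mu^d/\lambda^b$.

\begin{theorem}
\label{gen}
Assume that the brackets in $\alpha$ have $p\leq0$, that those in $\beta$ have $p\geq0$, that $R\geq 1$, and that $q^{|p|}\leq R$ for every bracket. Then every transversal of the triangle $W(k,n-k)$ in the direction $(a,b)$ is a PF sequence. Moreover, if $-\rho_1\geq\cdots\geq-\rho_l$ are the nonzero zeros of the generating polynomial of a nonzero transversal, then $\rho_{i+1}\geq R\rho_i$.
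\end{theorem}

For products of affine functions we have $R=1$, and only the signs of the slopes need checking. Theorems \ref{main} and \ref{gen} are proved in Section 2, where we also determine the nonnegative affine weights for which all transversals are PF sequences. Theorem \ref{qthm} is proved in Section 3.

\section{Proof of Theorems \ref{main} and \ref{gen}}
We begin with a transitive substitute for interlacing. Let $\PP$ be the set of Laurent polynomials
\begin{equation}
\label{form}
f(z)=Cz^r\prod_{i=1}^l(z+\rho_i),\qquad C>0,\quad r\in\mathbf Z,\quad 0<\rho_1\leq\cdots\leq\rho_l,
\end{equation}
where $l\geq0$. For $t>0$ put
$$N_f(t)=r+\#\{i:\ \rho_i\leq t\},$$
and write $f\preceq g$ if $N_f\leq N_g$ everywhere. Positive constant factors do not affect this relation. Since $N_{zf}=N_f+1$, the zeros of $f$ and $g$ interlace when $f\preceq g\preceq zf$.

For $\kappa>0$ let $E_\kappa f(z)=f(\kappa z)$. Then $N_{E_\kappa f}(t)=N_f(\kappa t)$, so $E_\kappa$ preserves $\preceq$, and $f\preceq E_\kappa f$ if $\kappa\geq1$. For $R\geq1$ let
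$$\PP_R=\{f\in\PP:\ E_Rf\preceq zf\}.$$
Thus $f\in\PP_R$ means that $\rho_{i+1}\geq R\rho_i$ for all $i$. The substitution $z\mapsto1/z$ preserves $\PP_R$ and reverses $\preceq$. The first lemma is a standard property of interlacing polynomials.

\begin{lemma}
\label{sum}
If $g,h\in\PP$ and $g\preceq h\preceq zg$, then $g+h\in\PP$ and $g\preceq g+h\preceq h$.
\end{lemma}
{\bf Proof.} The function $N_h-N_g$ takes only the values $0$ and $1$. Let $I_1,\ldots,I_n$ be the maximal intervals on which it is $1$. The rational function $\varphi(t)=h(-t)/g(-t)$ has a simple zero at the left end of each $I_i$ and a simple pole at the right end, the ends $0$ and $\infty$ included. It has no other zero or pole, so its degree is $n$. It is negative inside each $I_i$. Hence $1+\varphi$ has one simple zero in each $I_i$ and no other zero. It follows that $g+h\in\PP$, and that $N_{g+h}-N_g$ equals $1$ from each of these zeros to the right end of its interval, and $0$ elsewhere. \qed

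The next lemma is a form of Rolle's theorem and of the monotone dependence of critical points on zeros. Closely related facts about the $q$-derivative are due to Fisk \cite{F} and Lamprecht \cite{L}; see also \cite{KSV}. We prove the version that we need.

Fix $1\leq Q\leq R$. For real $s$ let $D_s$ be the linear operator $z^j\mapsto[s+j]_Q\,z^j$. Call $f$ in (\ref{form}) {\it $s$-admissible} if $f\in\PP_R$ and $s+r>0$.

\begin{lemma}
\label{rolle}
\begin{enumerate}
\item[(i)] If $f$ is $s$-admissible, then $D_sf\in\PP_R$ and $E_Qf\preceq D_sf$.
\item[(ii)] If $s'\geq s$, $f$ is $s'$-admissible, $g$ is $s$-admissible and $f\preceq g$, then $D_{s'}f\preceq D_sg$.
\end{enumerate}
\end{lemma}
{\bf Proof.} We first prove (ii), and (i) with $\PP$ in place of $\PP_R$ in the conclusion. Give the zero $\rho_i$ in (\ref{form}) the label $r+i$. Then $f\preceq g$ says that the lowest and highest exponents of $f$ are at most those of $g$, and that for each common label the $\rho$ of $g$ is at most that of $f$. So the relation survives if we replace $\rho_i$ by $(1+\varepsilon)^{r+i}\rho_i$ in $f$ and do likewise in $g$. By continuity of the zeros as $\varepsilon\downarrow0$, we may assume that $\rho_{i+1}>Q\rho_i$ in both polynomials.

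Put $\rho_0=0$ and $\rho_{l+1}=\infty$, and call $G_i=(\rho_i,\rho_{i+1}/Q)$, $0\leq i\leq l$, the {\it gaps} of $f$. Let
$$L_f(x)=x\frac{d}{dx}\log|f(-x)|=r+\sum_{i=1}^l\frac{x}{x-\rho_i},\qquad M_f(t)=\int_0^1L_f(Q^ut)\,du,$$
where $t$ lies in a gap. We have $D_sf=(Q^sE_Qf-f)/(Q-1)$ if $Q>1$, and $D_sf=sf+zf'$ if $Q=1$. In both cases
$$\frac{(D_sf)(-t)}{f(-t)}=[s+M_f(t)]_Q.$$
On $G_l$ the function $s+M_f$ is positive. On $G_i$ with $i<l$ it decreases strictly to $-\infty$, starting from $s+r>0$ if $i=0$ and from $+\infty$ otherwise. Hence $(D_sf)(-t)$ vanishes once in each of $G_0,\ldots,G_{l-1}$. This accounts for all its $l$ nonzero zeros. Therefore $D_sf\in\PP$ and
\begin{equation}
\label{count}
N_f(Qt)\leq N_{D_sf}(t)\leq N_f(t)+1,\qquad t>0.
\end{equation}
For $t$ in a gap, the second inequality is an equality exactly when $s+M_f(t)\leq0$. The first inequality says that $E_Qf\preceq D_sf$.

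Suppose that (ii) fails at some $t$. By right continuity we may assume that $f(-t)g(-t)\neq0$. By (\ref{count}),
$$N_f(t)\leq N_g(t)\leq N_g(Qt)\leq N_{D_sg}(t)<N_{D_{s'}f}(t)\leq N_f(t)+1.$$
The first four terms must be equal. So $N_f$ and $N_g$ equal the same constant on a neighborhood of $[t,Qt]$, the point $t$ lies in a gap of both $f$ and $g$, and
\begin{equation}
\label{contra}
s'+M_f(t)\leq0<s+M_g(t).
\end{equation}
Now $zf'(z)/f(z)=\int_0^\infty N_f(\rho)\,z(z+\rho)^{-2}d\rho$ for nonreal $z$. Subtracting this from the same formula for $g$ and letting $z\to-x$ gives
$$L_g(x)-L_f(x)=-\int_0^\infty\bigl(N_g(\rho)-N_f(\rho)\bigr)\frac{x\,d\rho}{(x-\rho)^2}\leq0,\qquad t\leq x\leq Qt.$$
Thus $M_g(t)\leq M_f(t)$, which contradicts (\ref{contra}) and proves (ii).

Finally, let $f$ be any $s$-admissible polynomial. Applying (ii) to $E_Rf\preceq zf$, with parameters $s$ and $s-1$, we get
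$$E_RD_sf=D_sE_Rf\preceq D_{s-1}(zf)=zD_sf.$$
Hence $D_sf\in\PP_R$. \qed

Now assume the hypotheses of Theorem \ref{gen}. Put $w=(b,-d)$, and for $v\in\mathbf Z^2$ define
$$f_v(z)=\sum_{j\in\mathbf Z}W(v+jw)z^j.$$
Then $f_{v+w}=z^{-1}f_v$, and we must show that $f_v\in\PP_R$ for all $v$ in the quadrant.

Let $J_v$ be the set of $j$ for which $v+jw$ lies in the quadrant. Let $\PP_R(v)$ consist of the members of $\PP_R$ whose exponents all belong to $J_v$. Define commuting linear operators by
$$X_vz^j=\alpha(v+jw)z^j,\qquad Y_vz^j=\beta(v+jw)z^j,\qquad j\in J_v.$$
Call $dk+bm$ the {\it level} of $(k,m)$. It is constant on $v+\mathbf Zw$. If $u$ has positive level, then sorting paths by their last step gives
\begin{equation}
\label{rec}
f_u=X_{u-e_1}f_{u-e_1}+Y_{u-e_2}f_{u-e_2}.
\end{equation}

\begin{lemma}
\label{ops}
Let $f\in\PP_R(v)$. Then $X_vf$ and $Y_vf$ lie in $\PP_R(v)$, and
\begin{enumerate}
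\item[(i)] $X_vf\preceq E_\lambda f$ and $E_\mu f\preceq Y_vf$;
\item[(ii)] if $g\in\PP_R(v+e_1)$ and $g\preceq f$, then $Y_{v+e_1}g\preceq Y_vf$;
\item[(iii)] if $h\in\PP_R(v+e_2)$ and $f\preceq h$, then $X_vf\preceq X_{v+e_2}h$.
\end{enumerate}
\end{lemma}
{\bf Proof.} We apply the factors of the weights one at a time, keeping $R$ fixed. An exponential of rate $\kappa$ acts as a positive multiple of $E_\kappa$, whatever the base point. A bracket of slope $0$ acts as a positive constant.

A bracket $[\ell(v)]_q$ of slope $p>0$ multiplies $z^j$ by
$$[\ell(v)+pj]_q=[p]_q\,[s+j]_Q,\qquad s=\ell(v)/p,\quad Q=q^p\leq R.$$
So it acts as a positive multiple of $D_s$. Every member of $\PP_R(v)$ is $s$-admissible, because $\ell$ is positive on the quadrant. Replacing $v$ by $v+e_1$ replaces $s$ by $s+\ell_1/p\geq s$. The assertions about $Y$ now follow from Lemma \ref{rolle}.

After the substitution $z\mapsto1/z$, a bracket of slope $p<0$ acts as a positive multiple of $D_s$ with $s=\ell(v)/|p|$ and $Q=q^{|p|}$. Replacing $v$ by $v+e_2$ does not decrease $s$. Since the substitution reverses $\preceq$, the assertions about $X$ follow in the same way. \qed

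A {\it staircase} is a doubly infinite lattice path with steps $e_1$ and $-e_2$ that is invariant under translation by $w$. (The same translation underlies the network in \cite{Y}.) Call a staircase {\it good} if $f_v\in\PP_R$ at each of its vertices $v$, and
\begin{equation}
\label{good}
\begin{aligned}
f_{v+e_1}&\preceq X_vf_v&&\text{for each of its edges }\{v,v+e_1\},\\
Y_vf_v&\preceq f_{v+e_2}&&\text{for each of its edges }\{v,v+e_2\}.
\end{aligned}
\end{equation}
These conditions are unchanged when $v$ is replaced by $v+w$, so it suffices to check them over one period. A vertex $v$ is a {\it corner} if its neighbors on the staircase are $v+e_2$ and $v+e_1$. To {\it flip} the corner is to replace $v+jw$ by $v+e_1+e_2+jw$ for all $j$. The result is again a staircase.

\begin{lemma}
\label{flip}
Flipping a corner of a good staircase gives a good staircase.
\end{lemma}
{\bf Proof.} Let $v$ be the corner and $u=v+e_1+e_2$. As $f_v\neq0$, the level of $v$ is nonnegative and that of $u$ is positive. By (\ref{rec}),
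$$f_u=g+h,\qquad g=Y_{v+e_1}f_{v+e_1},\quad h=X_{v+e_2}f_{v+e_2}.$$
The relations (\ref{good}) for the two edges at $v$, with parts (ii) and (iii) of Lemma \ref{ops}, give
\begin{equation}
\label{short}
g\preceq Y_vX_vf_v=X_vY_vf_v\preceq h.
\end{equation}

For a bound in the other direction we use the rest of the period. By (\ref{good}) and Lemma \ref{ops}(i), a step of the staircase from $x$ to $x'$ satisfies $f_{x'}\preceq E_\lambda f_x$ if it is horizontal, and $f_{x'}\preceq E_{1/\mu}f_x$ if it is vertical. From $v+e_1$ to $v+e_2+w$ there are $b-1$ horizontal steps and $d-1$ vertical steps. Hence
\begin{equation}
\label{long}
z^{-1}f_{v+e_2}\preceq E_{\lambda^{b-1}\mu^{1-d}}\,f_{v+e_1}.
\end{equation}
Lemma \ref{ops}(i) also gives $h\preceq E_\lambda f_{v+e_2}$ and $f_{v+e_1}\preceq E_{1/\mu}g$. Combining these with (\ref{long}) yields $h\preceq zE_{1/R}\,g$, that is, $E_Rh\preceq zg$.

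Since $R\geq1$, we have $g\preceq h\preceq zg$. By Lemma \ref{sum}, $f_u\in\PP$ and $g\preceq f_u\preceq h$. These are the relations (\ref{good}) for the two new edges. Lastly, $E_Rf_u\preceq E_Rh\preceq zg\preceq zf_u$, so $f_u\in\PP_R$. \qed

Consider the staircase that runs down from $(0,d)$ to $(0,0)$, then right to $(b,0)$, and continues periodically. At the vertices strictly between $(0,d)$ and $(b,0)$, the polynomial $f_v$ is a positive constant, so $N_{f_v}=0$. At the two ends,
$$f_{(0,d)}=W(0,d)+W(b,0)z,\qquad f_{(b,0)}=z^{-1}f_{(0,d)}.$$
Both lie in $\PP_R$; the first has $N\geq0$ and the second has $N\leq0$. So this staircase is good.

Starting from it, repeatedly flip a vertex of least level, which is necessarily a corner. The levels on one staircase differ by at most $bd$, and each flip raises their sum over a period by $b+d$. Hence all levels tend to infinity. A staircase meets each diagonal $k-m=\mathrm{const}$ in one vertex, and a flip moves that vertex by $e_1+e_2$ or not at all. Initially the vertex has $\min(k,m)\leq0$. Therefore every point of the quadrant lies on one of our staircases, all of which are good by Lemma \ref{flip}. This proves Theorem \ref{gen}.

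To apply it, put $W(k,m)=B_q(k+m,k)$ for the Gaussian triangle, and $W(k,m)=T_q(k+m+1,k+1)$ for the other three. The only nonzero entry lost in this shift is $T_q(0,0)$, which is alone on its transversal. The weights are as follows; the last two columns assume $q\geq1$.
\begin{equation}
\label{table}
\begin{array}{c|cccc}
&\alpha&\beta&\text{slopes}&R\\ \hline
B_q&1&q^k&\text{none}&q^{bd}\\
S_q&1&[k+1]&b&q^{bd}\\
c_q&1&[k+m+1]&a&q^{ad}\\
A_q&[m+1]&[k+1]&-d,\ b&q^{2bd}
\end{array}
\end{equation}
Thus for $q\geq1$, Theorem \ref{gen} applies to $B_q$, $S_q$ and $A_q$ in every direction, and to $c_q$ when $a\geq0$. The case $q=1$ is Theorem \ref{main}.

{\bf Remark.} We may also allow steps $v\to v+e_1+e_2$ of weight $\gamma\alpha(v)\beta(v)$, where $\gamma>0$ is a constant. Then $f_u=g+\gamma X_vY_vf_v+h$ in Lemma \ref{flip}, and by (\ref{short}) it suffices to use Lemma \ref{sum} twice. Constant weights recover Yu's theorem on the Delannoy numbers.

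Theorem \ref{gen} covers all transversals of several other triangles, such as the Eulerian numbers of type $B$ ($\alpha=2m+1,\ \beta=2k+1$) and the Legendre--Stirling numbers ($\alpha=1,\ \beta=(k+1)(k+2)$). For affine weights it has a converse.

\begin{theorem}
\label{affine}
Let $\alpha=\alpha_0+\alpha_1k+\alpha_2m$ and $\beta=\beta_0+\beta_1k+\beta_2m$, with $\alpha_0,\beta_0>0$ and the other coefficients nonnegative. The transversals of $W(k,n-k)$ are PF sequences in all directions $(a,b)$ with $b>0$ and $a<b$ if and only if $\alpha_1=\beta_2=0$.
\end{theorem}
{\bf Proof.} Sufficiency follows from Theorem \ref{gen}. Conversely, the transversal with $d=1$ through the point $(k,m)=(0,2)$ has three terms, and it is a PF sequence only if
\begin{equation}
\label{disc}
W(b,1)^2\geq4W(0,2)W(2b,0).
\end{equation}
Suppose that $\alpha_1>0$. As $b\to\infty$ we have $W(2b,0)=\alpha_1^{2b}(2b)!\,b^{O(1)}$, while
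$$W(b,1)\leq(b+1)(\beta_0+\beta_1b)\prod_{i=0}^{b-1}(\alpha_0+\alpha_2+\alpha_1i)=\alpha_1^b\,b!\,b^{O(1)}.$$
Since $\binom{2b}{b}$ grows exponentially, (\ref{disc}) fails for large $b$. If $\beta_2>0$, exchange the two coordinates. \qed

\section{Proof of Theorem \ref{qthm}}
The positive assertions for $q\geq1$ were obtained from (\ref{table}), and they include the case $q=1$ of (ii). Let $q<1$, $t=1/q$ and $b>a\geq0$. Passing from $T_q$ to $\widehat T_q$ multiplies $\alpha$ by a constant times $t^{-k}$, an exponential of rate $t^{-b}$. The identity
$$[x]_q=t^{1-x}[x]_t$$
writes each $q$-integer in (\ref{table}) as a constant times an exponential times a bracket with base $t>1$, and the two rates cancel. So $R=t^{b^2}$ for $\widehat S_q$, $\widehat c_q$ and $\widehat A_q$. The slopes are as in (\ref{table}) and have absolute value at most $b$. For $\widehat B_q$ there is no bracket, and $R=t^{b^2-bd}=t^{ab}\geq1$. In all four cases Theorem \ref{gen} gives property (P).

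We turn to the negative assertions. Let $q>1$. Each array $W$ in (\ref{table}) has $W(k,0)=1$ and $W(b,1)\leq(b+1)[b+1][2]^b$. For $\widehat T_q$, the necessary condition (\ref{disc}) becomes
$$W(b,1)^2\geq4q^{b^2}W(0,2),$$
which fails for large $b$. This completes (ii).

Let $q<1$. The nonzero entries of $B_q$ lie between $1$ and $\prod_{i\geq1}(1-q^i)^{-1}$. A PF sequence $u_0,\ldots,u_l$ with $u_0,u_l\geq1$ has $u_1\geq l\,u_0^{1-1/l}u_l^{1/l}\geq l$, by the inequality of arithmetic and geometric means. So no sufficiently long transversal of $B_q$ is a PF sequence. The next lemma completes (i).

\begin{lemma}
\label{rows}
If $0<q<1$, then each of $S_q$ and $A_q$ has a row that is not a PF sequence.
\end{lemma}
{\bf Proof.} Multiplying $\alpha$ and $\beta$ by positive constants does not affect the claim. So we take $\beta=1-q^{k+1}$, and $\alpha=1$ or $\alpha=1-q^{m+1}$. Let $P_n(z)=\sum_kW(k,n-k)z^k$.

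For $z>0$, consider the random walk that takes the step $e_1$ with probability $z/(1+z)$ and the step $e_2$ otherwise. The expected weight of its first $n$ steps is $P_n(z)/(1+z)^n$. The infinite walk takes on average $1/z$ vertical steps at each value of $k$, and $z$ horizontal steps at each value of $m$. All weights are at most $1$, so Jensen's inequality gives
\begin{equation}
\label{jensen}
0<\prod_{i\geq1}(1-q^i)^{z+1/z}\leq\frac{P_n(z)}{(1+z)^n}\leq1.
\end{equation}

Suppose that every $P_n$ has only real zeros, say $-\rho_1,\ldots,-\rho_n<0$. By (\ref{jensen}),
$$\prod_{i=1}^n\left(1-\frac{(1-\rho_i)^2}{9(1+\rho_i)^2}\right)=\left(\frac89\right)^n\frac{P_n(2)P_n(1/2)}{P_n(1)^2}$$
is bounded away from $0$. Hence at most $K$ of the $\rho_i$ are less than $1/2$, where $K$ does not depend on $n$. The coefficients of $P_n(z)/P_n(0)$ are the elementary symmetric functions of the numbers $1/\rho_i$, and any $K+1$ of these numbers include one that is at most $2$. Therefore
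\begin{equation}
\label{ratio}
W(K+1,n-K-1)\leq2n\,W(K,n-K).
\end{equation}
On the other hand,
$$(1-q)^k(1-q^{k+1})^m\leq W(k,m)\leq\binom{k+m}{k}(1-q^{k+1})^m.$$
So $W(K+1,n-K-1)/W(K,n-K)$ grows exponentially in $n$, contradicting (\ref{ratio}). \qed

The rows of $c_q$ are PF sequences for every $q>0$, so (iii) needs a different argument. Put $\phi(x)=x-1+e^{-x}$. For $\tau>0$ and a positive integer $M$, let $\varepsilon=\tau/M$ and
$$F_{\tau,M}(z)=\sum_{m=0}^{M-1}\frac{\phi(\tau-\varepsilon m)^m}{m!}\left(\frac z\varepsilon\right)^m.$$
Fix $\tau$ and $M$, let $q\uparrow1$, and take $a=\lfloor\varepsilon/(1-q)\rfloor$. The numbers $c_q(n,n-m)$ with $n=a(M-m)$, $0\leq m<M$, form a transversal in the direction $(a,a+1)$, listed backwards. Now $(1-q)^{2m}c_q(n,n-m)$ is the $m$th elementary symmetric function of the numbers $(1-q)^2[i]$, $0\leq i<n$. Each of these is at most $1-q$, and their sum is
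$$n(1-q)-1+q^n\to\phi(\tau-\varepsilon m).$$
Hence $(1-q)^{2m}c_q(n,n-m)\to\phi(\tau-\varepsilon m)^m/m!$. After a rescaling of $z$, the generating polynomials thus converge to $F_{\tau,M}$. By continuity of the zeros, the following lemma shows that property (P) fails for all $q<1$ close to $1$.

\begin{lemma}
\label{limit}
Some $F_{\tau,M}$ has a nonreal zero.
\end{lemma}
{\bf Proof.} Suppose not. Fix $\tau>0$ and let $M\to\infty$. By Stirling's formula, the coefficient of $z^m$ in $F_{\tau,M}$ is $\exp\{\psi(\varepsilon m)/\varepsilon+O(\log M)\}$, uniformly in $m$, where
$$\psi(y)=y\log\frac{\phi(\tau-y)}{y}+y,\qquad \psi(0)=0.$$
From now on $\phi,\ \phi',\ \phi''$ are evaluated at $x=\tau-y>0$. We have $\psi'=-\log Z_\tau$ on $(0,\tau)$, where
$$Z_\tau(y)=\frac y\phi\,e^{y\phi'/\phi}$$
is real analytic on $(-\infty,\tau)$. Differentiating gives $Z_\tau'(y)=\phi^{-3}e^{y\phi'/\phi}H(\tau,y)$, with
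\begin{equation}
\label{Hdef}
H(\tau,y)=(\phi+y\phi')^2-y^2\phi\phi''=\bigl(\tau-1+(1-y)e^{-x}\bigr)^2-y^2\phi\,e^{-x}.
\end{equation}
Since $(\phi')^2-\phi\phi''=1-(1+x)e^{-x}>0$, we have $H>0$ for $0\leq y<\tau$. So $\psi$ is strictly concave, and $Z_\tau$ increases from $0$ to $\infty$ on $(0,\tau)$. Let $U$ be the inverse of this restriction.

For $z>0$, the function $\psi(y)+y\log z$ has its unique maximum at $U(z)$. The terms of $F_{\tau,M}(z)$ with $\varepsilon m$ outside any fixed neighborhood of $U(z)$ are therefore an exponentially small part of the sum. Writing $-\rho_i$ for the zeros, we obtain
$$\varepsilon\sum_{i=1}^{M-1}\frac{z}{z+\rho_i}=\frac{\varepsilon zF_{\tau,M}'(z)}{F_{\tau,M}(z)}\to U(z).$$
The measures $\varepsilon\sum_i\delta_{\rho_i}$ have mass less than $\tau$. Taking a weak limit on $[0,\infty]$ gives a finite positive measure $\nu$ with
\begin{equation}
\label{stieltjes}
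U(z)=\int_{[0,\infty)}\frac{z}{z+\rho}\,d\nu(\rho),\qquad z>0.
\end{equation}
Here $\nu(\{0\})=U(0+)=0$.

We claim that
\begin{equation}
\label{claim}
\text{if }Z_\tau'>0\text{ on }(-\infty,0],\text{ then }Z_\tau'\text{ is nondecreasing on }(-\infty,0].
\end{equation}
Under this hypothesis $Z_\tau$ maps $(-\infty,0]$ onto an interval $(-\omega,0]$. Its inverse continues $U$ analytically along that interval, with real values. By the Stieltjes inversion formula, $\nu$ has no mass on $(0,\omega)$. So (\ref{stieltjes}) remains valid for $z>-\omega$, and there
$$U''(z)=-2\int\frac{\rho\,d\nu(\rho)}{(z+\rho)^3}\leq0.$$
The inverse of an increasing concave function is convex, which proves (\ref{claim}).

Consider the set
$$\Sigma=\{(\tau,y):\ \tau\geq5/4,\ y\leq0,\ H(\tau,y)\leq0\}.$$
For $\tau\geq5/4$ and $y\leq0$, the square on the right of (\ref{Hdef}) is at least $1/16$, and the term subtracted from it is at most $x^3e^{-x}$. So $x=\tau+|y|$ is bounded on $\Sigma$, and $\Sigma$ is compact. It is not empty: at $(5/4,-11/4)$ we have $x=4$, the square is less than $1/9$, and the subtracted term exceeds $1/3$.

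Choose $(\tau^*,y^*)\in\Sigma$ with $\tau^*$ maximal. For $\tau>\tau^*$, the function $Z_\tau'$ is positive on $(-\infty,0]$, and hence nondecreasing there by (\ref{claim}). Letting $\tau\downarrow\tau^*$, we find that $Z_{\tau^*}'$ is nonnegative and nondecreasing on $(-\infty,0]$. As $Z_{\tau^*}'(y^*)\leq0$, it vanishes on all of $(-\infty,y^*]$. This contradicts the compactness of $\Sigma$. \qed

This completes the proof of Theorem \ref{qthm}.

\begin{thebibliography}{99}
\bibitem{ASW} M. Aissen, I. J. Schoenberg and A. M. Whitney, On the generating functions of totally positive sequences I, {\it J. Analyse Math.} 2 (1952), 93--103.
\bibitem{BT1} H. Belbachir and A. F. Tebtoub, Les nombres de Stirling associ\'es avec succession d'ordre 2, nombres de Fibonacci--Stirling et unimodalit\'e, {\it C. R. Acad. Sci. Paris, Ser. I} 353 (2015), 767--771.
\bibitem{BT2} H. Belbachir and A. F. Tebtoub, The $t$-successive associated Stirling numbers, $t$-Fibonacci--Stirling numbers, and unimodality, {\it Turkish J. Math.} 41 (2017), 1279--1291.
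\bibitem{C} L. Carlitz, A combinatorial property of $q$-Eulerian numbers, {\it Amer. Math. Monthly} 82 (1975), 51--54.
\bibitem{F} S. Fisk, Polynomials, roots, and interlacing, arXiv:math/0612833.
\bibitem{G} H. W. Gould, The $q$-Stirling numbers of first and second kinds, {\it Duke Math. J.} 28 (1961), 281--289.
\bibitem{H} L. H. Harper, Stirling behavior is asymptotically normal, {\it Ann. Math. Statist.} 38 (1967), 410--414.
\bibitem{KSV} O. Katkova, B. Shapiro and A. Vishnyakova, Multiplier sequences and logarithmic mesh, arXiv:1010.6052.
\bibitem{L} M. Lamprecht, Suffridge's convolution theorem for polynomials and entire functions having only real zeros, arXiv:1210.1102.
\bibitem{SV} C. D. Savage and M. Visontai, The $\mathbf s$-Eulerian polynomials have only real roots, {\it Trans. Amer. Math. Soc.} 367 (2015), 1441--1466.
\bibitem{Sh} U. Shankar, Multivariate stability of powered triangular recurrences and parametrised Eulerian polynomials, arXiv:2609.15651.
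\bibitem{SW} X.-T. Su and Y. Wang, On unimodality problems in Pascal's triangle, {\it Electron. J. Combin.} 15 (2008), \#R113.
\bibitem{SWY} X.-T. Su, Y. Wang and Y.-N. Yeh, Unimodality problems of multinomial coefficients and symmetric functions, {\it Electron. J. Combin.} 18 (2011), \#P73.
\bibitem{WY} Y. Wang and Y.-N. Yeh, Polynomials with real zeros and P\'olya frequency sequences, {\it J. Combin. Theory Ser. A} 109 (2005), 63--74.
\bibitem{Y} Y. Yu, Confirming two conjectures of Su and Wang, {\it Adv. in Appl. Math.} 43 (2009), 317--322; arXiv:0901.0385.
\end{thebibliography}

\end{document}
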